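\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pf}{Pf}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\gen}{\mathscr{L}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\dm}[1]{\frac{\dd #1}{2\pi\ii}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Half-space ASEP with arbitrary boundary rates]{Transition Probability of the Half-space ASEP with Arbitrary Boundary Rates}
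\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the transition probability between any two finite configurations of the asymmetric simple exclusion process on the half-line, when particles both enter and leave through the boundary. It is a multiple contour integral of an explicit product times one Fredholm Pfaffian. In the totally asymmetric case it collapses to a single finite Pfaffian, with no restriction on the initial condition or on the exit rate. The proof realizes the generator as a multiplication operator on the ring of Schur $Q$-functions, written in an explicit orthogonal basis.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Transition probabilities of the asymmetric simple exclusion process (ASEP) on $\mathbb Z$ were found by Bethe ansatz: as a determinant for the totally asymmetric model (TASEP) in \cite{Sch97}, and as a sum of contour integrals in general in \cite{TW08}. The half-line with a reflecting wall is solved in \cite{TW13a}.

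Now attach a reservoir to the half-line, which injects particles at rate $\alpha$ and absorbs them at rate $\gamma$. For this model \cite{TW13b} describes the Laplace transform of the transition probability through the inverse of an infinite matrix of operators. When the system starts empty, the boundary current is governed by Fredholm Pfaffians, for special rates by \cite{BBCW18} and for general rates by \cite{He24}. Moment formulas under Liggett's condition appear in \cite{BC24}.

To our knowledge, explicit transition probabilities are known only when $\gamma=0$. The empty initial condition is treated in \cite{GdGMW25}, as a limit of a half-space six-vertex model. De Gier, Mead, Remenik and Wheeler \cite[Theorem 1.1]{dGMRW25} handle every initial condition; theirs is the result closest to ours. A second formula for $\gamma=0$, valid when the number of particles is unchanged, is proved in \cite{GGdGMW26}. In all these formulas the number of particles can only grow, which makes the generator block triangular. This structure is lost once both rates are positive.

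For TASEP with $\gamma=0$, the probability of moving from $M$ particles at $y_1>\dots>y_M$ to a given configuration of $N$ particles is a Pfaffian by \cite[Theorem 3.6]{dGMRW25}, provided that $y_M>N-M+1$. Remark 3.7 of that paper suggests that the Pfaffian structure of its derivation does not survive without this hypothesis. The multipoint distribution of the TASEP height function, again for $\gamma=0$, is a Fredholm Pfaffian for general initial data by \cite{Zha24}.

In this paper we remove the hypothesis $\gamma=0$ from the ASEP formula of \cite{dGMRW25}, and we remove both hypotheses from its TASEP Pfaffian.

\subsection{Main results}
Particles on $\{1,2,\dots\}$ jump right at rate $1$ and left at rate $q$, subject to exclusion. Site $1$ is filled at rate $\alpha$ when empty, and emptied into the reservoir at rate $\gamma$ when occupied. Throughout, $q\ge0$, $\gamma\geq0$ and $\alpha>0$; the case $\alpha=0$ is reached as a limit. Put
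\begin{gather*}
c=\frac{1+q}{2},\qquad \hat w=w-c,\qquad \bar w=2c-w,\qquad \epsilon(w)=w+\frac qw-1-q,\\
r(w)=(w-1)(w-q)-\alpha(w-1)-\gamma(w-q),\\
S(u,w)=\frac{w-u}{u+w-1-q},\qquad D(u,w)=S(u,w)\,S(q/u,w)=S(u,w)\,\frac{uw-q}{q-u\bar w}.
\end{gather*}
The initial condition is encoded by a contour integral together with an atom at $c$:
\begin{equation}\label{eq:nu}
\int g(w)\,\nu(\dd w):=\oint\dm w\,\rho(w)g(w)+\theta\,g(c),\quad
\rho(w)=\frac{r(w)}{2\hat w(w-1)},\quad \theta=\frac{2\alpha-2\gamma+q-1}{4}.
\end{equation}

\begin{thm}[Theorem~\ref{thm:asep} in the main text]\label{thm:intro}
For all $M,N\geq0$ and all configurations $y=(y_1>\dots>y_M)$ and $x=(x_1>\dots>x_N)$,
\begin{multline*}
\PP_t(y\to x)=\alpha^{N-M}\e^{-(\alpha+\gamma)t}\oint\prod_{i=1}^N\dm{u_i}\int\prod_{j=1}^M\nu(\dd w_j)\;
\frac{\prod_{i<j}D(u_j,u_i)\prod_{i<j}D(w_i,w_j)}{\prod_{i,j}D(u_i,w_j)}\\
\times\prod_{i=1}^N\frac{(u_i^2-q)\,u_i^{-x_i}\,\e^{t\epsilon(u_i)}}{(u_i-q)\,r(u_i)}\;\prod_{j=1}^Mw_j^{y_j-1}\;\;\tau_t(\bar u_1,\dots,\bar u_N,w_1,\dots,w_M).
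\end{multline*}
The nested circles and the convention at the atom are those of Definition~\ref{def:contours}. The function $\tau_t$ is the explicit Fredholm Pfaffian \eqref{eq:tau}, which does not involve the positions $x_i,y_j$.
\end{thm}

If $\gamma=0$ then $\tau_t=1$, and integrating out the $w_j$ returns \cite[Theorem 1.1]{dGMRW25}; see Section~\ref{sec:gamma0}. Summing over $x$ gives the law of the number of particles (Corollary~\ref{cor:number}). Our second result concerns $q=0$.

\begin{thm}[Theorem~\ref{thm:tasep} in the main text]
Let $q=0$. For all $\alpha>0$, $\gamma\ge0$ and all configurations $x,y$ as above,
\[
\PP_t(y\to x)=(-1)^{\binom{N+1}2}\alpha^{N-M}\e^{-(\alpha+\gamma)t}\Pf\begin{bmatrix}\mathsf Q&\mathsf U\\-\mathsf U^T&\mathsf W\end{bmatrix},
\]
with one further row and column when $N+M$ is even. The blocks $\mathsf Q$ and $\mathsf W$ have sizes $N+1$ and $M$, and the entries are the double integrals of elementary functions in \eqref{eq:entries}.
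\end{thm}

The proofs treat a configuration as a strict partition. We construct a basis $\F_y$ of the ring of Schur $Q$-functions in which multiplication by one element of degree one is the ASEP generator. We then find a linear functional $\av{\cdot}$ with
\begin{equation}\label{eq:orth}
\av{\F_x\F_y}=h_x\,\delta_{x,y},\qquad h_x:=\prod_{i=1}^N\alpha\gamma\,q^{x_i-1}.
\end{equation}
The transition probability follows as in the Karlin--McGregor theory of birth and death chains \cite{KM57}, with polynomials in infinitely many variables.

\begin{remark}
We borrow several ingredients. Up to a change of variables and one-variable factors, the finite Pfaffian \eqref{eq:finitePf}, which dictated our choice of $\av\cdot$, is the triangular six-vertex partition function of \cite{GdGMW25,BFK23}, which extends one in \cite{Kup02}. In the same sense, the integral in Lemma~\ref{lm:dual} is the homogeneous case of the formula for $G_\nu$ in \cite{GdGMW25}. Thus the case $M=0$ of Theorem~\ref{thm:intro} is a continuous-time limit of that formula. The operators which create $\F_y$ are modelled on the vertex operators for Schur $Q$-functions \cite{Jin91}. Our proofs use no result on vertex models, only the classical facts in Appendix~\ref{app}. We do not address asymptotics, nor the skew-biorthogonalization problem of \cite{dGMRW25}.
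\end{remark}

\section{Half-space ASEP with injection and absorption}

\subsection{Model outline}
A state is a finite sequence $x=(x_1>\dots>x_N\geq1)$. We write $|x|=N$ and $\|x\|=x_1+\dots+x_N$. The process $X_t$ makes the following moves, whenever the outcome is again a state:
\begin{align*}
x_i&\mapsto x_i+1\quad\text{at rate }1, & x&\mapsto(x_1,\dots,x_N,1)\quad\text{at rate }\alpha,\\
x_i&\mapsto x_i-1\quad\text{at rate }q, & (x_1,\dots,x_{N-1},1)&\mapsto(x_1,\dots,x_{N-1})\quad\text{at rate }\gamma.
\end{align*}
Let $\gen(y,x)$ be the generator matrix, and let $\PP_t(y\to x)=\PP(X_t=x\mid X_0=y)$.

A state $z$ has at most $\sqrt{2\|z\|}$ particles, and a move changes $\|z\|$ by one. Hence the process does not explode, and $\sum_z|\gen^k(y,z)|\le C^k(\|y\|+k)^{k/2}$ with $C$ depending only on the rates. The backward equation gives $\partial_t^k\PP_t(y\to x)=\sum_z\gen^k(y,z)\PP_t(z\to x)$. By Taylor's theorem,
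\begin{equation}\label{eq:taylor}
\PP_t(y\to x)=\sum_{k\ge0}\frac{t^k}{k!}\gen^k(y,x)\qquad\text{for all }t\geq0.
\end{equation}

\subsection{Integral formula for the transition probability}
With $b=q+\alpha-\gamma=c+2\theta$, we have
\begin{equation}\label{eq:r}
r(w)=(w-1)(w-b)-2\gamma\hat w=\hat w^2-(\alpha+\gamma)\hat w+(1-q)\theta,\qquad
\rho(w)=\frac12-\frac{\theta}{\hat w}-\frac{\gamma}{w-1}.
\end{equation}
Since $S(u,w)=(\hat w-\hat u)/(\hat w+\hat u)$, we also have
\begin{equation}\label{eq:sym}
S(\bar u,w)=S(u,\bar w)=\frac1{S(u,w)},\qquad D(u,\bar w)=\frac1{D(u,w)},\qquad D(q/u,w)=D(u,w),
\end{equation}
the last identity for $q>0$. Set $R=1+q+\alpha+\gamma$ and $\Omega=\{|\hat w|>R\}\cup\{\infty\}$. The points $0,1,q$ lie outside $\Omega$. So do the zeros of $r$, because $|(1-q)\theta|\le c(c+\alpha+\gamma)$. So does $q/w$ for every $w\in\Omega\cup\{c\}$, because $|w|\geq c$ and $q\le c^2$.

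\begin{defn}\label{def:contours}
Every contour in this paper is a positively oriented circle with centre $c$ and radius greater than $R$. The radii in Theorem~\ref{thm:asep} increase strictly in the order
\[u_N,\dots,u_1,w_1,\dots,w_M.\]
When a variable $w$ sits at the atom of $\nu$, each factor $D(\,\cdot\,,w)$ is set to $1$, and $w$ is deleted from the arguments of $\tau_t$.
\end{defn}

The following skew-symmetric function is holomorphic on $\Omega^2$, and we let $\mathsf K$ be its matrix of Taylor coefficients at infinity:
\begin{equation}\label{eq:K}
K(u,w)=\frac{2\gamma(w-u)}{r(u)r(w)}\left[(1-q)\theta+\hat u\hat w\left(1-\frac{2\alpha}{uw-q}\right)\right]=\sum_{k,l\geq0}\mathsf K_{k,l}\,\hat u^{-k}\hat w^{-l}.
\end{equation}

\begin{defn}
For $t\in\mathbb C$ and $v=(v_1,\dots,v_n)\in\Omega^n$, define $\phi_k$ by
\[\sum_{k\geq0}\phi_kz^k=\e^{tz}\prod_{j=1}^n\frac{\hat v_j+z}{\hat v_j-z}.\]
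Let $\mathsf M$ be the skew-symmetric matrix with $\mathsf M_{k,0}=\frac12\phi_k$ for $k\ge1$, and
\[\mathsf M_{k,l}=\frac14\phi_k\phi_l+\frac12\sum_{i=1}^l(-1)^i\phi_{k+i}\phi_{l-i}\qquad\text{for }k>l\geq1.\]
We define $\tau_t(v)$ as the Fredholm Pfaffian
\begin{equation}\label{eq:tau}
\tau_t(v)=\Pf\left(J+\begin{bmatrix}\mathsf K&0\\0&-\mathsf M\end{bmatrix}\right)_{\ell^2(\mathbb Z_{\geq0})}
:=\sum_{m\geq0}\ \sum_{\mu_1>\dots>\mu_{2m}\geq0}\Pf[\mathsf K_{\mu_i,\mu_j}]\,\Pf[\mathsf M_{\mu_i,\mu_j}].
\end{equation}
\end{defn}

The series converges to a holomorphic function on $\mathbb C\times\Omega^n$ by Proposition~\ref{prop:conv}. We abbreviate
\[
\psi_m(u)=\frac{(u^2-q)\,u^{-m}}{(u-q)\,r(u)},\qquad
\Delta_x(u;v)=\prod_{1\le i<j\le N}D(u_j,u_i)\prod_{i=1}^N\frac{\psi_{x_i}(u_i)}{\prod_{k}D(u_i,v_k)}.
\]

\begin{thm}\label{thm:asep}
Let $q,\gamma,t\geq0$ and $\alpha>0$. For any states $x,y$ with $|x|=N$ and $|y|=M$,
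\begin{multline}\label{eq:main}
\PP_t(y\to x)=\alpha^{N-M}\e^{-(\alpha+\gamma)t}\int\prod_{j=1}^Mw_j^{y_j-1}\nu(\dd w_j)\prod_{1\le i<j\le M}D(w_i,w_j)\\
\times\oint\prod_{i=1}^N\dm{u_i}\,\e^{t\epsilon(u_i)}\;\Delta_x(u;w)\,\tau_t(\bar u,w).
\end{multline}
In particular, $\PP_t(\emptyset\to\emptyset)=\e^{-(\alpha+\gamma)t}\tau_t$, where $\tau_t$ has no arguments.
\end{thm}

The proof takes place in the ring $\Gamma=\mathbb C[p_1,p_3,p_5,\dots]$ of odd power sums, with its bases $P_\mu$ and $Q_\mu$ (Appendix~\ref{app}). Let
\[T(w)=\exp\Big(2\sum_{k\text{ odd}}\frac{p_k}{k}\,\hat w^{-k}\Big),\qquad\text{so that}\quad T(w)T(\bar w)=1,\quad T(\infty)=1.\]
At the atom of $\nu$ we set $T=1$. Define
\begin{equation}\label{eq:F}
\F_y=\int\prod_{j=1}^Mw_j^{y_j-1}\nu(\dd w_j)\prod_{1\le i<j\le M}D(w_i,w_j)\;T(w_1)\cdots T(w_M),
\end{equation}
where the series $T(w_1)\cdots T(w_M)$ is integrated term by term.

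Dilate all the circles by a common factor tending to infinity. The factors $D$ stay bounded, while $\rho\to\frac12$ and $D/S\to1$ on the circles. It follows that terms of degree above $\|y\|$ integrate to zero, and that in degree $\|y\|$ the atoms do not contribute. By \eqref{eq:coef}, the term of degree $\|y\|$ is $2^{-M}Q_y$. Thus $\F_y\in\Gamma$ and
\begin{equation}\label{eq:top}
\F_y=P_y+(\text{terms of lower degree}).
\end{equation}

Define a linear functional on $\Gamma$ by
\[\av{Q_\mu}=\Pf[\mathsf K_{\mu_i,\mu_j}],\]
where a zero is appended to $\mu$ if it has an odd number of parts. Theorem~\ref{thm:asep} rests on three lemmas, which are proved in Section~\ref{sec:details}.

\begin{lm}[Eigenvector relation]\label{lm:eigen}
Let $E=p_1-\alpha-\gamma$. For every state $y$,
\[E\,\alpha^{-|y|}\F_y=\sum_z\gen(y,z)\,\alpha^{-|z|}\F_z.\]
\end{lm}

\begin{lm}[Orthogonality]\label{lm:orth}
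If $q>0$, then \eqref{eq:orth} holds for all states $x,y$.
\end{lm}

\begin{lm}[Dual integral]\label{lm:dual}
Let $q>0$ and $|x|=N$. Let the radii increase in the order $u_N,\dots,u_1$, and let $v_1,\dots,v_n$ lie outside all the circles. Then
\[\av{\F_x\,T(v_1)\cdots T(v_n)}=h_x\oint\prod_{i=1}^N\dm{u_i}\;\Delta_x(u;v)\,\tau_0(\bar u,v),\]
the left side being a convergent power series in the $1/\hat v_k$.
\end{lm}

\begin{proof}[Proof of Theorem~\ref{thm:asep}]
The right side of \eqref{eq:main} is entire in $t$. By \eqref{eq:taylor}, we must show that its $k$-th derivative at $t=0$ is $\gen^k(y,x)$. Both quantities are continuous in the rates, so we may assume $q,\gamma>0$. Then $h_x\ne0$, and Lemmas~\ref{lm:eigen} and~\ref{lm:orth} give
\begin{equation}\label{eq:KM}
\gen^k(y,x)=\alpha^{N-M}h_x^{-1}\av{\F_x\,E^k\,\F_y}.
\end{equation}

Apply Lemma~\ref{lm:dual} to a list $w$ followed by $L$ copies of the point $z_L=c+2L/t$, and let $L\to\infty$. On the left, $T(z_L)^L\to\e^{tp_1}$ coefficientwise in $t$. On the right, $D(u,z_L)^{-L}\to\e^{t\epsilon(u)}$, and $\tau_0(\bar u,w,z_L,\dots,z_L)\to\tau_t(\bar u,w)$ by Proposition~\ref{prop:conv}. These two limits are locally uniform, so Taylor coefficients converge. Therefore
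\[
\Big\langle\F_x\,\e^{tp_1}\prod_jT(w_j)\Big\rangle=h_x\oint\prod_{i=1}^N\dm{u_i}\,\e^{t\epsilon(u_i)}\;\Delta_x(u;w)\,\tau_t(\bar u,w)
\]
as power series in $t$ and the $1/\hat w_j$, for a list $w$ of any length.

Now apply the $w$-integrations of \eqref{eq:F} to both sides. They form a finite linear combination of Taylor coefficients, and variables at the atom drop out of both sides. The left side becomes $\av{\F_x\e^{tp_1}\F_y}$. After multiplying by $\alpha^{N-M}h_x^{-1}\e^{-(\alpha+\gamma)t}$, the claim follows from \eqref{eq:KM}.
\end{proof}

\begin{cor}\label{cor:number}
Take all radii greater than $1+c$. Then $\PP(|X_t|=N\mid X_0=y)$ is given by \eqref{eq:main} with $\prod_iu_i^{-x_i}$ replaced by $\prod_{k=1}^N(u_1\cdots u_k-1)^{-1}$.
\end{cor}
\begin{proof}
Since $|u_i|>1$, we may sum the geometric series in $x_k-x_{k+1}\geq1$, with $x_{N+1}=0$, under the integral.
\end{proof}

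For $\gamma=0$ and $N=M$, a different formula for this probability is given in \cite{GGdGMW26}.

\subsection{Reduction to the case without absorption}\label{sec:gamma0}
Let $\gamma=0$ and $q\neq0,1$. Then $K=0$ and $\tau_t=1$. The $w$-integral in \eqref{eq:main} is the value of $\F_y$ when $T(w)=\prod_iD(u_i,w)^{-1}$, and we compute it with the recursion \eqref{eq:B}, \eqref{eq:FB} below. By Proposition~\ref{prop:filt} the integrand of \eqref{eq:B} has no pole at $0$, and its residue at $c$ cancels the atom. The remaining poles are $u_k$ and $q/u_k$, and at either of them $\sD_w$ deletes $u_k$ from $T$. The value is therefore
\[
\sum\ \prod_{j=1}^M\Bigg[\frac{(z_j-q)\,r(z_j)}{z_j^2-q}\,z_j^{y_j-1}\prod_{i\notin\{k_1,\dots,k_j\}}\frac{1}{D(u_i,z_j)}\Bigg],
\]
summed over distinct $k_1,\dots,k_M\in\{1,\dots,N\}$ and over $z_j\in\{u_{k_j},q/u_{k_j}\}$. In the variables $(u_i-1)/(u_i-q)$ this is the sum over signed permutations in \cite[Proposition 6.2]{dGMRW25}, and \eqref{eq:main} becomes Theorem 1.1 of that paper.

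\section{Half-space TASEP Pfaffian formulas}

In this section $q=0$, so that
\[c=\tfrac12,\qquad r(u)=(u-\alpha)(u-1-\gamma)-\alpha\gamma,\qquad D(u,w)=S(u,w)\,\frac{w}{w-1}.\]
We set $S(u,c)=-1$ for all $u$, including $u=c$. This agrees with Definition~\ref{def:contours}.

\subsection{Sch\"utz-type transition probability}
Let $|x|=N$, $|y|=M$ and $n=N+1$. If $\gamma=0$, one may also take $n=N$ and discard $f_{N+1}$. For $1\le i\le N$ and $1\le j\le M$, put
\begin{gather*}
f_i(u)=\frac{u^{1-x_i}\,\e^{t(u-1)}}{r(u)}\Big(\frac{u}{u-1}\Big)^{n-i},\qquad f_{N+1}(u)=\frac{(u-\alpha)\,\e^{t(u-1)}}{r(u)},\\
g_j(w)=w^{y_j-1}\Big(\frac{w-1}{w}\Big)^{n+1-j}.
\end{gather*}
Define skew-symmetric matrices $\mathsf Q$, $\mathsf W$ of sizes $n$, $M$ and an $n\times M$ matrix $\mathsf U$ by
\begin{equation}\label{eq:entries}
\begin{aligned}
\mathsf Q_{i,j}&=\oint\dm u\oint\dm{u'}\,f_i(u)f_j(u')\,S(u,u'),&& i<j,\quad|\hat u|>|\hat u'|,\\
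\mathsf U_{i,j}&=\oint\dm u\int\nu(\dd w)\,\frac{f_i(u)g_j(w)}{S(u,w)},&&|\hat u|<|\hat w|,\\
\mathsf W_{i,j}&=\int\nu(\dd w)\int\nu(\dd w')\,g_i(w)g_j(w')\,S(w,w'),&& i<j,\quad|\hat w|<|\hat w'|,
\end{aligned}
\end{equation}
where the inequalities between moduli refer to the radii of the circles.

\begin{thm}\label{thm:tasep}
Let $q=0$, $\alpha>0$, $\gamma\geq0$, and let $x,y$ be any states. If $n+M$ is even, then
\begin{equation}\label{eq:tasep}
\PP_t(y\to x)=(-1)^{\binom n2}\alpha^{N-M}\e^{-(\alpha+\gamma)t}\Pf\begin{bmatrix}\mathsf Q&\mathsf U\\-\mathsf U^T&\mathsf W\end{bmatrix}.
\end{equation}
If $n+M$ is odd, the same holds after the matrix is bordered skew-symmetrically by a last column with entries $\oint\dm uf_i(u)$ for $i\le n$, followed by $\int g_j\,\dd\nu$ for $j\le M$.
\end{thm}

\begin{remark}
Suppose that $\gamma=0$, $n=N$ and $y_M>N-M+1$. The last condition says exactly that every $g_j$ is a polynomial. When $\gamma=0$, the measure $\nu$ annihilates functions holomorphic inside its circle, by \eqref{eq:r}. Hence $\mathsf W=0$ and
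\[\mathsf U_{i,j}=\oint\dm u\,\e^{t(u-1)}(u-1)^{i-j}u^{y_j-x_i+j-i-1},\]
which is the block form found in \cite[Theorem 3.6]{dGMRW25}. For other initial conditions, the corrections come from the poles of the $g_j$ at the origin.
\end{remark}

The theorem holds because at $q=0$ the Fredholm Pfaffian acts as one more $u$-variable.

\begin{lm}\label{lm:tau0}
Let $q=0$. If $v_1,\dots,v_d$ lie outside the circle of integration, then
\[\tau_t(v)=\oint\dm z\,\frac{(z-\alpha)\,\e^{t(z-1)}}{r(z)}\prod_{k=1}^d\frac1{D(z,v_k)}.\]
\end{lm}
\begin{proof}
Appending $L$ copies of $z_L$ and using Proposition~\ref{prop:conv}, we reduce to $t=0$. Appending $\infty$, we may take $d$ even. Let $\lambda(g)=\oint\dm z\,g(z)(z-\alpha)/r(z)$ and $\zeta=z-1-\gamma$. Then $\lambda(1)=1$, $\lambda(\zeta)=0$ and $\lambda(\zeta^2)=\alpha\gamma$. From $r(v)-r(z)=(v-z)(v-\alpha+\zeta)$ we get
\[
\frac1{D(z,v)}\equiv\frac{v-1}{r(v)}\Big(v-b+\frac{2\hat v}{v}\,\zeta\Big)\pmod{r(z)}
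\]
among functions of $z$ holomorphic inside the circle. Comparison with \eqref{eq:Z2} proves the case $d=2$.

In general, let $s_k=S(\bar z,v_k)$, so that $D(z,v_k)^{-1}=s_k(v_k-1)/v_k$. Let $G_{i,j}=s_is_jS(v_i,v_j)$. By \eqref{eq:schur}, $\Pf G=\prod_ks_k\prod_{i<j}S(v_i,v_j)$. In view of \eqref{eq:finitePf} and the case $d=2$, it remains to show that $\lambda(\Pf G)=\Pf[\lambda(G_{i,j})]$. Identity \eqref{eq:schur} for the four points $\bar z,v_i,v_j,\infty$ reads $G_{i,j}=S(v_i,v_j)+s_i-s_j$. The matrix $[s_i-s_j]$ has rank at most two, so by \eqref{eq:sum} the Pfaffian of $[S(v_i,v_j)+s_i-s_j]$ is an affine function of $(s_1,\dots,s_d)$. Since $\lambda(1)=1$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tasep}]
If $n=N+1$, insert Lemma~\ref{lm:tau0} into \eqref{eq:main}, call the new variable $u_{N+1}$, and use $D(u_{N+1},\bar u_i)^{-1}=D(u_{N+1},u_i)$. If $\gamma=0$ and $n=N$, use $\tau_t=1$. In both cases the integrand becomes
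\[
\prod_{i=1}^nf_i(u_i)\prod_{j=1}^Mg_j(w_j)\cdot\frac{\prod_{i<j}S(u_j,u_i)\prod_{i<j}S(w_i,w_j)}{\prod_{i,j}S(u_i,w_j)}.
\]
By \eqref{eq:sym}, the fraction equals $(-1)^{\binom n2}\prod_{k<l}S(v_k,v_l)$ for the list $v=(\bar u_1,\dots,\bar u_n,w_1,\dots,w_M)$. If the list has odd length we append $\infty$, noting that $S(\,\cdot\,,\infty)=1$.

By \eqref{eq:schur}, this product is the Pfaffian with entries $S(v_k,v_l)$ for $k<l$. This remains true when some $w_j$ sit at the atom: let them tend to $c$ one at a time, in decreasing order of $j$. Each term of the Pfaffian is a product over disjoint pairs of variables, so we may integrate entry by entry. This gives \eqref{eq:tasep}.
\end{proof}

\subsection{Joint distribution}
The telescoping argument of \cite[Proposition 3.12]{dGMRW25} now applies without restrictions.

\begin{cor}
Let $q=0$ and $s_1>\dots>s_N\geq1$. Then
\[\PP\big(|X_t|=N,\ X_t(i)\geq s_i\text{ for all }i\le N\mid X_0=y\big)\]
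is given by Theorem~\ref{thm:tasep} at $x=s$, with each of $f_1,\dots,f_N$ multiplied by $u/(u-1)$.
\end{cor}
\begin{proof}
Write $f_{k,m}(u)=u^{1-m}\e^{t(u-1)}r(u)^{-1}(u/(u-1))^k$ for $m\geq1$. Let $f$ be one of these functions, and let $f'$ be another one or $f_{N+1}$. Exchanging the two radii in the integral defining $\mathsf Q$ produces $\pm\oint\dm u\,2\hat uf(u)f'(\bar u)$. This vanishes, since the integrand is rational and $O(u^{-2})$. Hence the Pfaffian is an alternating multilinear function of $f_1,\dots,f_N$ on the span of the $f_{k,m}$. Now
\[\sum_{x_i=s_i}^{x_{i-1}-1}f_{n-i,x_i}=f_{n-i+1,s_i}-f_{i-1},\]
and the last term drops out by alternation. Sum over $x_N,\dots,x_2$ in this order. Finally sum over $x_1\geq s_1$, on circles with $|u|>1$.
\end{proof}

\section{Details of the ASEP transition probability proof}\label{sec:details}

\subsection{Preliminary results}

\begin{prop}\label{prop:conv}
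The series \eqref{eq:tau} converges absolutely, locally uniformly in $(t,v)\in\mathbb C\times\Omega^n$ and in the rates. With $L$ copies of $z_L=c+2L/t$, we have $\tau_0(v,z_L,\dots,z_L)\to\tau_t(v)$ locally uniformly as $L\to\infty$.
\end{prop}
\begin{proof}
Choose $R<R_1<R_2<R_3<\min_j|\hat v_j|$. Cauchy's estimates give $|\mathsf K_{k,l}|\le CR_1^{k+l}$ and $\phi_k=O(R_3^{-k})$, and hence $|\mathsf M_{k,l}|\le C'R_2^{-k-l}$. Put $\eta=R_1/R_2<1$. By Hadamard's inequality, the term of \eqref{eq:tau} indexed by $\mu$ has modulus at most $(2mCC')^m\eta^{\|\mu\|}$. For fixed $m$, the sum of $\eta^{\|\mu\|}$ is at most $\eta^{m(2m-1)}(1-\eta)^{-2m}$. This proves convergence.

The copies of $z_L$ replace $\e^{tz}$ by $\big(\frac{2L+tz}{2L-tz}\big)^L$. The same bounds then hold uniformly for large $L$, and dominated convergence applies.
\end{proof}

For $f\in\Gamma$, put
\[Z_f(v_1,\dots,v_n)=\av{f\,T(v_1)\cdots T(v_n)},\]
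and write $Z$ when $f=1$. Let $a_j=1/\hat v_j$, so that $S(v_i,v_j)=\frac{a_i-a_j}{a_i+a_j}$. By \eqref{eq:cauchy} and \eqref{eq:giambelli},
\[Z(v)=\sum_\mu\av{Q_\mu}P_\mu(a)=\tau_0(v).\]
Each $Z_f(v)$ is a finite linear combination of Taylor coefficients of $Z(v,w_1,\dots,w_l)$ at $w=\infty$, by \eqref{eq:coef}. So $Z_f$ is symmetric and holomorphic on $\Omega^n$, and
\begin{equation}\label{eq:cancel}
Z_f(v,\infty)=Z_f(v,u,\bar u)=Z_f(v).
\end{equation}
We write $v^{(k)}$ for the list $v$ without $v_k$.

\begin{prop}
We have
\begin{equation}\label{eq:Z2}
Z(u,w)=\frac{(u-1)(w-1)}{r(u)r(w)}\left[(u-b)(w-b)+\frac{4\alpha\gamma\,\hat u\hat w}{uw-q}\right],\qquad Z(w)=\frac{(w-1)(w-b)}{r(w)},
\end{equation}
and, for even $n$,
\begin{equation}\label{eq:finitePf}
Z(v_1,\dots,v_n)=\frac{\Pf\big[S(v_i,v_j)\,Z(v_i,v_j)\big]}{\prod_{i<j}S(v_i,v_j)}.
\end{equation}
\end{prop}
\begin{proof}
Let $n$ be even, and write $S_{ij}=S(v_i,v_j)$ and $K_{ij}=K(v_i,v_j)$. By \eqref{eq:sum} and \eqref{eq:schur},
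\[
\frac{\Pf[S_{ij}+K_{ij}]}{\prod_{i<j}S_{ij}}=\sum_{|I|\text{ even}}\frac{\Pf[K_{ij}]_{i,j\in I}}{\prod_{i<j,\ i,j\in I}S_{ij}\ \prod_{i\in I,\,j\notin I}S_{ij}}.
\]
By \eqref{eq:minor}, the numerator on the right is $\sum_\mu\Pf[\mathsf K_{\mu_i,\mu_j}]\det[a_i^{\mu_j}]_{i\in I}$, summed over $\mu_1>\dots>\mu_{|I|}\geq0$. For fixed $\mu$, the sum over $I$ produces $P_\mu(a)$, by \eqref{eq:symm}. Hence the left side equals $Z(v)$. The case $n=2$ says that $S+K=SZ$, and \eqref{eq:finitePf} follows.

Let $\tilde Z$ be the first expression in \eqref{eq:Z2}. Using \eqref{eq:r} and $(u-1)(w-1)=uw-q-(\hat u+\hat w)$,
\begin{align*}
r(u)r(w)(\tilde Z-1)&=2\gamma\big(\hat u\,r(w)+\hat w\,r(u)\big)+4\gamma(\alpha+\gamma)\hat u\hat w-\frac{4\alpha\gamma\,\hat u\hat w(\hat u+\hat w)}{uw-q}\\
&=2\gamma(\hat u+\hat w)\left[(1-q)\theta+\hat u\hat w-\frac{2\alpha\,\hat u\hat w}{uw-q}\right].
\end{align*}
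Thus $S\cdot(\tilde Z-1)=K$, so $\tilde Z=Z(u,w)$. Letting $u\to\infty$ gives $Z(w)$.
\end{proof}

\begin{prop}\label{prop:poles}
Let $q>0$ and let $v\in\Omega^n$ be generic. The rational function $u\mapsto\rho(u)Z(u,v)$ has no finite poles other than $c$ and the points $q/v_k$. These are at most simple, with respective residues
\[-\theta\,Z(v)\qquad\text{and}\qquad\frac{\alpha\gamma}{v_k\,\rho(v_k)}\,\frac{Z(v^{(k)})}{\prod_{j\ne k}D(v_k,v_j)}.\]
\end{prop}
\begin{proof}
If $n$ is even, append $\infty$ to $v$. Expanding \eqref{eq:finitePf} along the row of $u$ gives
\begin{equation}\label{eq:row}
Z(u,v)=\sum_k\frac{Z(u,v_k)\,Z(v^{(k)})}{\prod_{j\ne k}S(u,v_j)S(v_k,v_j)}.
\end{equation}
The singularities at $u=v_j$ are removable, since $Z$ is holomorphic on $\Omega^{n+1}$. By \eqref{eq:Z2},
\[\rho(u)Z(u,v_k)=\frac{u-b}{2\hat u}\,Z(v_k)+\frac{\alpha\gamma}{\rho(v_k)(uv_k-q)},\]
where the last term is absent if $v_k=\infty$. This locates the poles and gives the residue at $q/v_k$.

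As $S(c,v_j)=1$, the residue at $c$ is $-\theta\sum_kZ(v_k)Z(v^{(k)})/\prod_{j\neq k}S(v_k,v_j)$. If all $v_j$ are finite, this sum is the limit of \eqref{eq:row} as $u\to\infty$, because $S(\infty,v_j)=-1$ occurs an even number of times in each term. So the sum equals $Z(v)$. By continuity, the same holds when one $v_j$ is $\infty$.
\end{proof}

\subsection{Proof of the eigenvector relation}
Let $\sS_u$ be the automorphism $p_k\mapsto p_k-\hat u^k$ of $\Gamma$, which adjoins the letter $-\hat u$ to the alphabet. Put $\sD_u=\sS_u\sS_{q/u}$. These maps commute, and
\[
\sS_u\sS_{\bar u}=\sS_c=1,\quad \sS_uT(w)=S(u,w)T(w),\quad \sD_uT(w)=D(u,w)T(w),\quad \sD_uE=E-\epsilon(u).
\]
For $f\in\Gamma$, the element $\sD_wf$ is a Laurent polynomial in $w$. Define operators on $\Gamma$ by
\begin{equation}\label{eq:B}
\sB_mf=\int w^{m-1}\,T(w)\,\sD_wf\;\nu(\dd w).
\end{equation}
With the conventions at the atom, \eqref{eq:F} is the same as
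\begin{equation}\label{eq:FB}
\F_y=\sB_{y_1}\cdots\sB_{y_M}1.
\end{equation}
Identities in $\Gamma$ may be checked on finite alphabets of small complex numbers $\xi_i$. There $T(w)=\prod_i\frac{\hat w+\xi_i}{\hat w-\xi_i}$ is holomorphic on $\Omega$, so we may deform contours in the usual way.

Let $\Gamma_m$ be the span of the $Q_\mu$ with $\mu_1\le m$. By Appendix~\ref{app}, $f\in\Gamma_m$ if and only if $\sS_uf$ has degree at most $m$ in $u$. In particular, each $\sS_u$ preserves $\Gamma_m$.

\begin{prop}\label{prop:filt}
For $m\geq1$ we have $\sB_m\Gamma_m\subseteq\Gamma_m$. Consequently $\F_y\in\Gamma_{y_1}$.
\end{prop}
\begin{proof}
Let $f\in\Gamma_m$ and let $u$ be large. Then
\[
\sS_u\sB_mf=\oint\dm w\,\rho(w)w^{m-1}S(u,w)T(w)\,\sD_w\sS_uf+\theta c^{m-1}\sD_c\sS_uf,
\]
on a circle which encloses $\bar u$. Shrink it to a circle independent of $u$. The new integral and the atom are $O(u^m)$, because $\sS_uf$ has degree at most $m$. The residue at $w=\bar u$ is $-2\hat u\,\rho(\bar u)\,\bar u^{m-1}T(\bar u)\,\sS_{q/\bar u}f$, which is also $O(u^m)$.
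\end{proof}

The next relation encodes exclusion. It is the reason for the atom in $\nu$.

\begin{prop}\label{prop:bulk}
For $m\geq1$ and $f\in\Gamma_{m-1}$,
\[\big(\sB_{m+1}\sB_{m+1}+q\,\sB_m\sB_m-(1+q)\,\sB_{m+1}\sB_m\big)f=0.\]
\end{prop}
\begin{proof}
The left side is $\iint k(u,w)H(u,w)\,\nu(\dd u)\nu(\dd w)$, with the circle of $u$ inside that of $w$, where
\[k(u,w)=(q-u\bar w)D(u,w),\qquad H(u,w)=(uw)^{m-1}T(u)T(w)\,\sD_u\sD_wf.\]
The function $H$ is symmetric. For $w$ on its circle, $k(u,w)=S(u,w)(uw-q)$. In particular $k(c,w)=cw-q$, whereas $k(u,c)=q-cu$ by the convention at the atom. So the two terms with exactly one variable at the atom cancel. The term with both variables at the atom is
\begin{equation}\label{eq:atoms}
\theta^2(q-c^2)\,c^{2m-2}\,\sS_{q/c}^2f.
\end{equation}

Let $I$ be the integral over the two circles. Its integrand is skew-symmetric, so reversing the order of the radii turns $I$ into $-I$. The only pole crossed is $w=\bar u$. Since $u\bar u-q=(u-1)(\bar u-1)$ and $T(u)T(\bar u)=1$, we find
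\[
2I=\oint\dm u\,\frac{r(u)r(\bar u)}{2\hat u}\,(u\bar u)^{m-1}\,\sS_{q/u}\sS_{q/\bar u}f.
\]
As $f\in\Gamma_{m-1}$, the factor $(u\bar u)^{m-1}\sS_{q/u}\sS_{q/\bar u}f$ is a polynomial in $u$. Hence $I=\frac14r(c)^2c^{2m-2}\sS_{q/c}^2f$. Finally $\frac14r(c)^2=\frac14(1-q)^2\theta^2=(c^2-q)\theta^2$, so $I$ cancels \eqref{eq:atoms}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:eigen}]
From $\sD_wE=E-\epsilon(w)$ we get the operator identity
\begin{equation}\label{eq:comm}
E\,\sB_m=\sB_mE+(\sB_{m+1}-\sB_m)+q(\sB_{m-1}-\sB_m).
\end{equation}
By \eqref{eq:r}, $\int w^{m-1}\nu(\dd w)=-\gamma$ for $m\geq1$. Together with $T(w)=1+2p_1\hat w^{-1}+2p_1^2\hat w^{-2}+\cdots$, this gives
\[\sB_11=p_1-\gamma,\qquad \sB_21=p_1^2+(1-\alpha-\gamma)p_1-\gamma.\]
Therefore
\begin{equation}\label{eq:bdry}
E=\sB_11-\alpha,\qquad E\,\sB_11=(\sB_21-\sB_11)+\gamma(\alpha-\sB_11).
\end{equation}

Move $E$ to the right through \eqref{eq:FB} by means of \eqref{eq:comm}. If site $1$ is empty in $y$, pass all the operators and use the first identity in \eqref{eq:bdry}. If $y_M=1$, stop before the last operator and use the second. With $e_i$ the $i$-th unit vector, and with \eqref{eq:FB} defining $\F$ for any sequence, we obtain
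\begin{multline*}
E\F_y=\sum_{i=1}^M(\F_{y+e_i}-\F_y)+q\sum_{i:\,y_i\geq2}(\F_{y-e_i}-\F_y)\\
+\mathbf 1_{1\notin y}\,\big(\F_{(y,1)}-\alpha\F_y\big)+\mathbf 1_{1\in y}\,\gamma\big(\alpha\F_{(y_1,\dots,y_{M-1})}-\F_y\big).
\end{multline*}
This is the asserted identity multiplied by $\alpha^M$, except that it includes the jumps forbidden by exclusion. Those come in pairs: whenever $y_i=m+1$ and $y_{i+1}=m$, they contribute
\[(\F_{y+e_{i+1}}-\F_y)+q(\F_{y-e_i}-\F_y).\]
This vanishes by Proposition~\ref{prop:bulk} applied to $f=\F_{(y_{i+2},\dots,y_M)}$, which lies in $\Gamma_{m-1}$ by Proposition~\ref{prop:filt}.
\end{proof}

\subsection{Proof of orthogonality and of the dual integral}
Both lemmas follow from one recursion.

\begin{prop}\label{prop:adjoint}
Let $q>0$, $m\geq1$ and $f\in\Gamma_{m-1}$. For generic $v\in\Omega^n$,
\begin{equation}\label{eq:adjoint}
Z_{\sB_mf}(v)=\alpha\gamma\,q^{m-1}\sum_{k=1}^n\frac{v_k^{-m}}{\rho(v_k)}\,\frac{Z_f(v^{(k)})}{\prod_{j\ne k}D(v_k,v_j)}.
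\end{equation}
\end{prop}
\begin{proof}
By linearity, let $f=Q_\mu$ with $\mu=(\mu_1,\dots,\mu_l)$ and all $\mu_i<m$. After appending a zero to $\mu$ if necessary, $n+l$ is odd. Take generic $w_1,\dots,w_l$ near $\infty$; in this proof $a_i=1/\hat w_i$. By \eqref{eq:coef}, $f=\mathsf C_\mu\prod_iT(w_i)$. Hence
\[
Z_{\sB_mf}(v)=\mathsf C_\mu\int u^{m-1}\,Z(u,v,w)\prod_{i=1}^lD(u,w_i)\;\nu(\dd u),
\]
where $u$ is deleted from $Z$ at the atom. We evaluate the integral by the residues inside the circle, using Proposition~\ref{prop:poles} for the list $(v,w)$.
\begin{itemize}
\item The residue at $u=c$ cancels the atom.
\item At $u=q/v_k$, the factors $D(u,w_i)=D(v_k,w_i)$ cancel those in the residue of $\rho Z$. Applying $\mathsf C_\mu$ gives the $k$-th term of \eqref{eq:adjoint}.
\item At $u=q/w_i$ there is no pole, since $D(u,w_i)$ vanishes there.
\item At $u=u_i:=q/\bar w_i$, the factor $D(u,w_i)$ has a simple pole. Call the residue $\Lambda_i$.
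\end{itemize}
It remains to show that $\mathsf C_\mu\sum_i\Lambda_i=0$.

We have $u_i=qa_i/(ca_i-1)$. The residue of $D(u,w_i)$ at $u_i$ is $-2q\hat w_i\bar w_i^{-2}S(u_i,w_i)$, which is $a_i$ times a function holomorphic at $a=0$. For $j\ne i$, \eqref{eq:sym} gives $D(u_i,w_j)=S(u_i,w_j)/S(w_i,w_j)$. Therefore
\begin{equation}\label{eq:Lambda}
\Lambda_i=a_i^m\,H_i(a)\,\frac{Z(u_i,v,w)}{\prod_{j\neq i}S(w_i,w_j)},
\end{equation}
with $H_i$ holomorphic at $a=0$.

We claim that $Z(u_i,v,w)$ is holomorphic at $a=0$ too. Write it in the form \eqref{eq:finitePf}. We have $r(0)>0$ and
\[\frac1{u_iw_j-q}=\frac{(ca_i-1)\,a_j}{q\,(a_i+a_j)},\]
which is regular when $j=i$. So by \eqref{eq:Z2} all entries of the Pfaffian are holomorphic at $a=0$, with two kinds of exceptions. The entry $(w_j,w_k)$ has a simple pole along $a_j+a_k=0$. For $j\neq i$, the entry $(u_i,w_j)$ has at most a simple pole along $a_i+a_j=0$.

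The entries $(w_i,w_j)$ and $(u_i,w_j)$ share an index, so they never occur in the same term of the Pfaffian. Hence the Pfaffian times $\prod_{j<k}(a_j+a_k)$ is holomorphic at $a=0$. It vanishes when $a_j=a_k$, because two rows then coincide, so it is divisible by $\prod_{j<k}(a_j-a_k)$. This accounts for the factors $S(w_j,w_k)$ in the denominator of \eqref{eq:finitePf}. The other factors there are holomorphic and nonzero at $a=0$, which proves the claim.

By \eqref{eq:Lambda}, the product $\Lambda_i\prod_{j<k}S(w_j,w_k)$ is thus $a_i^m$, times a power series in $a$, times factors $S(w_j,w_k)$ which do not involve $a_i$. Every monomial in its expansion has degree at least $m>\mu_i$ in $a_i$. So the coefficient of $a^\mu$ is zero, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:orth}]
By Proposition~\ref{prop:filt}, we may apply \eqref{eq:adjoint} repeatedly to $\F_x=\sB_{x_1}\cdots\sB_{x_N}1$. This gives
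\[
Z_{\F_x}(v)=h_x\sum_{k_1,\dots,k_N}Z\big((v_j)_{j\notin\{k_1,\dots,k_N\}}\big)\prod_{i=1}^N\Bigg[\frac{v_{k_i}^{-x_i}}{\rho(v_{k_i})}\prod_{j\notin\{k_1,\dots,k_i\}}\frac1{D(v_{k_i},v_j)}\Bigg],
\]
where the indices $k_i$ are distinct. Put $1/\hat v_j=\varepsilon a_j$ and let $\varepsilon\to0$. Then $Z\to1$, $\rho\to\frac12$ and $D(v_k,v_j)\to\frac{a_k-a_j}{a_k+a_j}$. By \eqref{eq:symm},
\[Z_{\F_x}(v)=h_x\,\varepsilon^{\|x\|}Q_x(a)+O\big(\varepsilon^{\|x\|+1}\big).\]
On the other hand, $Z_{\F_x}(v)=\sum_\mu\av{\F_xP_\mu}\,\varepsilon^{\|\mu\|}Q_\mu(a)$ by \eqref{eq:cauchy}. Taking $n\geq\|x\|$ variables, we conclude that $\av{\F_xP_\mu}=h_x\delta_{x,\mu}$ whenever $\|\mu\|\le\|x\|$. With \eqref{eq:top}, this proves \eqref{eq:orth} for $\|y\|\le\|x\|$. The other case follows by exchanging $x$ and $y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:dual}]
Let $f\in\Gamma_{m-1}$. We claim that, for $v$ outside the circle,
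\begin{equation}\label{eq:step}
Z_{\sB_mf}(v)=\alpha\gamma\,q^{m-1}\oint\dm u\,\frac{\psi_m(u)}{\prod_kD(u,v_k)}\,Z_f(\bar u,v).
\end{equation}
By continuity we may take $v$ generic. The integrand is $O(u^{-2})$ at infinity, and its only poles outside the circle are the points $v_k$. The residue of $\psi_m(u)/D(u,v_k)$ at $u=v_k$ is
\[-\psi_m(v_k)\,\frac{2\hat v_k(v_k-1)(v_k-q)}{v_k^2-q}=-\frac{v_k^{-m}}{\rho(v_k)},\]
and $Z_f(\bar v_k,v)=Z_f(v^{(k)})$ by \eqref{eq:cancel}. So \eqref{eq:step} is equivalent to \eqref{eq:adjoint}.

Now apply \eqref{eq:step} with $m=x_1,\dots,x_N$ in turn, on successively smaller circles. The lemma follows from $D(u_j,\bar u_i)^{-1}=D(u_j,u_i)$ and $Z=\tau_0$.
\end{proof}

\appendix

\section{Properties of Pfaffians and Schur \texorpdfstring{$Q$}{Q}-functions}\label{app}

\subsection{Pfaffian identities}
Let $n$ be even. Schur's identity \cite[\S III.8]{Mac95} states that
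\begin{equation}\label{eq:schur}
\Pf\left[\frac{a_i-a_j}{a_i+a_j}\right]_{i,j=1}^n=\prod_{i<j}\frac{a_i-a_j}{a_i+a_j},\qquad\text{that is,}\qquad\Pf[S(v_i,v_j)]=\prod_{i<j}S(v_i,v_j).
\end{equation}
For skew-symmetric $n\times n$ matrices $A$ and $B$, one has \cite{Ste90}
\begin{equation}\label{eq:sum}
\Pf(A+B)=\sum_{|I|\text{ even}}\operatorname{sgn}(I,I^{\mathsf c})\,\Pf A_I\,\Pf B_{I^{\mathsf c}}.
\end{equation}
Here $A_I$ is a principal submatrix, and the sign is that of the permutation which lists $I$ and then its complement. If $A$ is skew-symmetric and $V$ has $n$ rows, the minor summation formula \cite{IW95} states that
\begin{equation}\label{eq:minor}
\Pf(VAV^T)=\sum_{\mu_1>\dots>\mu_n}\Pf[A_{\mu_i,\mu_j}]\,\det[V_{i,\mu_j}].
\end{equation}
We use it with $V_{i,k}=a_i^k$, as an identity of power series.

\subsection{Schur \texorpdfstring{$Q$}{Q}-functions}
The following facts are in \cite[\S\S III.2, III.8]{Mac95}. The functions $P_\mu$, indexed by strict partitions $\mu$, form a basis of $\Gamma$, and $Q_\mu=2^lP_\mu$ if $\mu$ has $l$ nonzero parts. Each $P_\mu$ is homogeneous of degree $\|\mu\|$. It equals the monomial symmetric function $m_\mu$ plus terms lower in dominance order. Consequently, an element of $\Gamma$ has degree at most $m$ in each letter exactly when it is a combination of the $Q_\mu$ with $\mu_1\le m$.

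Write $a_i=1/\hat w_i$. For a power series $Y$ in $a_1,\dots,a_l$, let $\mathsf C_\mu Y$ be the coefficient of $a_1^{\mu_1}\cdots a_l^{\mu_l}$ in $Y\prod_{i<j}S(w_i,w_j)$, with each factor expanded in powers of $a_j/a_i$. Then
\begin{equation}\label{eq:coef}
Q_\mu=\mathsf C_\mu\,T(w_1)\cdots T(w_l),
\end{equation}
and $\mu_l=0$ is allowed here. The Cauchy identity reads
\begin{equation}\label{eq:cauchy}
T(w_1)\cdots T(w_n)=\sum_\mu Q_\mu\,P_\mu(a_1,\dots,a_n)=\sum_\mu P_\mu\,Q_\mu(a_1,\dots,a_n).
\end{equation}
Write $T(w)=\sum_kQ_k\hat w^{-k}$ and $P_{(k,0)}=\frac12Q_k$. If $\mu$ is padded by a zero to even length when necessary, then
\begin{equation}\label{eq:giambelli}
P_\mu=\Pf[P_{(\mu_i,\mu_j)}],\qquad P_{(k,l)}=\frac14Q_kQ_l+\frac12\sum_{i=1}^l(-1)^iQ_{k+i}Q_{l-i}\quad(k>l\geq1).
\end{equation}
Finally, if $\mu$ has $l$ parts, then
\begin{equation}\label{eq:symm}
P_\mu(a_1,\dots,a_n)=\sum_{k_1,\dots,k_l\text{ distinct}}\ \prod_{i=1}^l\Bigg[a_{k_i}^{\mu_i}\prod_{j\notin\{k_1,\dots,k_i\}}\frac{a_{k_i}+a_j}{a_{k_i}-a_j}\Bigg].
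\end{equation}
When $n-l$ is odd, \eqref{eq:symm} remains true after a zero is appended to $\mu$. Indeed, this multiplies each term by $\sum_{k\in I}\prod_{j\in I\setminus\{k\}}\frac{a_k+a_j}{a_k-a_j}$, where $I$ is the set of unused indices. Summing the residues of $\frac1{2z}\prod_{j\in I}\frac{z+a_j}{z-a_j}$ shows that this factor is $1$ when $|I|$ is odd.

\end{document}
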